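\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\tikzset{vertex/.style={circle,fill=black,inner sep=0,minimum size=3.5pt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\exh}{\operatorname{ex}_{hom}}

\title{A short proof for the extremal number of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kupavskii, Polyanskii, Tomon and Zakharov settled a conjecture of Linial by showing that a 3-uniform hypergraph on $n$ vertices with no triangulation of the torus has $O(n^{5/2})$ edges. They obtained the same bound for all closed orientable surfaces, and Sankar extended it to the non-orientable ones. We give a short proof that treats all closed surfaces at once. The only result it quotes is the classification of surfaces.
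\end{abstract}

\maketitle

\section{Introduction}

A 3-uniform hypergraph can be viewed as a two-dimensional simplicial complex whose triangles are the edges of the hypergraph. For a closed surface $\cS$, let $\exh(n,\cS)$ be the largest number of edges in a 3-uniform hypergraph on $n$ vertices that has no subhypergraph homeomorphic to $\cS$, that is, no triangulation of $\cS$. Brown, Erd\H{o}s and S\'os \cite{BES73} showed that this number has order $n^{5/2}$ when $\cS$ is the sphere. Linial \cite{L08,L18} conjectured the same upper bound for the torus, and Kupavskii, Polyanskii, Tomon and Zakharov \cite{KPTZ} proved it.

\begin{theorem}[\cite{KPTZ}]\label{thm:torus}
For some absolute constant $c$, every 3-uniform hypergraph with $n$ vertices and at least $cn^{5/2}$ edges contains a triangulation of the torus.
\end{theorem}

They passed from the torus to all orientable surfaces by a gluing lemma, and, following Linial, they proved the lower bound $\exh(n,\cS)=\Omega(n^{5/2})$ for every closed surface. Sankar \cite{S22} then proved the upper bound for the projective plane, which by the same gluing lemma covers the remaining surfaces. The outcome is the following theorem, which contains Theorem \ref{thm:torus}.

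\begin{theorem}[\cite{KPTZ,S22}]\label{thm:main}
For every closed surface $\cS$, orientable or not, there is a constant $c=c(\cS)$ such that every 3-uniform hypergraph with $n$ vertices and at least $cn^{5/2}$ edges contains a triangulation of $\cS$.
\end{theorem}

The purpose of this note is to give a simpler proof of Theorem \ref{thm:main}.

The argument in \cite{KPTZ} uses Mader's theorem on highly connected subgraphs to show that most pairs of edges with two common vertices lie in many spheres. It then finds a cyclic strip of edges of bounded length, by counting rainbow cycles in an auxiliary graph, and glues spheres along the strip. The shortest earlier proof known to us is due to Sankar \cite[Section 5]{S24}. It takes lemmas on such pairs of edges from \cite{KPTZ,S22} as input, and adds a weighted count of the paths of length two in a graph that do not lie on many cycles. It treats the torus and the projective plane, and other surfaces again require the gluing lemma. Our proof needs no result on connectivity, no search for a strip or for a configuration of cycles, and no gluing lemma. It consists of one first moment argument, applied repeatedly.

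The rest of this section fixes the notation, describes the idea and says which ingredients are borrowed. Section \ref{sect:proof} contains the whole proof.

\subsection{Notation}
Surfaces are connected, as in \cite{KPTZ}. We abbreviate $\{x,y,z\}$ to $xyz$ and $\{y,z\}$ to $yz$. A 3-uniform hypergraph $\cH$ has $e(\cH)$ edges, and its subhypergraphs are taken on the full vertex set $V(\cH)$. We put $N(y,z)=\{x: xyz\in E(\cH)\}$. The \emph{link graph} $\cH_x$ has vertex set $V(\cH)$ and edge set $\{yz: xyz\in E(\cH)\}$, and $\cH_x\cap\cH_w$ is the graph of common edges of two link graphs.

\subsection{Outline of the proof}

Suppose that we allow a triangulation to have several sides with the same two endpoints, and several faces with the same three vertices. Then surfaces are easy to find: every closed surface has such a ``weak'' triangulation whose faces use only triples $xyz_1,\dots,xyz_m$, and $O(n^2)$ edges are enough to force these triples.

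It remains to remove the repetitions. We show that a hypergraph $\cH$ with at least $2^{20}n^{5/2}$ edges has a subhypergraph $\cH'$, containing a constant fraction of the edges, with the following property. Given a weak triangulation in $\cH'$, we can subdivide any one of its sides and refill the two incident faces with edges of $\cH$, without creating a new repetition. So we form the chain $\cH\supset\cH'\supset\cH''\supset\cdots$, find the weak triangulation at the bottom, and subdivide one of its original sides at each step on the way back up.

The local ingredients come from earlier work. Paths in the intersection of two link graphs go back to \cite{BES73}. Lemma \ref{lemma:detour} is a pared-down form of \cite[Lemma 3.1]{KPTZ}, with a forest in place of Mader's theorem; a spanning tree is used for a similar purpose in \cite[Section 3]{S24}. Our hubs play the role of the middle edge in the semi-admissible pairs of \cite[Lemma 3.3]{KPTZ}, and the use of a random coloring to keep paths disjoint is also from \cite{KPTZ}. The disc in Figure \ref{fig} appears in \cite{KPTZ,S22}, and Sankar \cite{S22} already uses it to repair a pair of vertices lying in too many faces. What we add is the iteration along a chain of subhypergraphs, together with the fully degenerate starting point that it permits.

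\section{Surfaces --- Upper bound}\label{sect:proof}

\subsection{Detours}

\begin{definition}
Let $G$ be a graph, let $y,z$ be distinct vertices and let $U\subset V(G)$. A \emph{detour for $yz$ through $U$} is a path in $G$ from $y$ to $z$ that has at least one inner vertex, and all of whose inner vertices lie in $U$.
\end{definition}

\begin{lemma}\label{lemma:detour}
Let $G$ be a graph on $n$ vertices, and let $U$ contain each vertex independently with probability $1/4$. The expected number of edges of $G$ with no detour through $U$ is at most $4n$.
\end{lemma}

\begin{proof}
For $yz\in E(G)$, let $A_{yz}$ be the event that $yz$ has no detour through $U$. It depends only on $U\setminus\{y,z\}$, so it is independent of the event $y,z\in U$. If both events occur, then $yz$ is an edge of $G[U]$ that lies on no cycle of $G[U]$. Such edges form a forest, so there are at most $|U|$ of them. Taking expectations gives $\frac1{16}\sum_{yz\in E(G)}\mathbb{P}(A_{yz})\leq \frac n4$.
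\end{proof}

\subsection{Hubs}

The next lemma is the only place where the exponent $5/2$ is needed.

\begin{lemma}\label{lemma:hubs}
Let $\cH$ be a 3-uniform hypergraph on $n$ vertices with $e(\cH)\geq 2^{20}n^{5/2}$. Then there are a partition $V(\cH)=V_0\cup V_1\cup V_2\cup V_3$ and a subhypergraph $\cH'$ with the following properties.
\begin{enumerate}
\item $e(\cH')\geq 2^{-17}e(\cH)$, and every edge of $\cH'$ is contained in $V_0$.
\item Every pair $yz$ contained in an edge of $\cH'$ has a \emph{hub} $w(yz)\in V_1$ such that, for every $x$ with $xyz\in E(\cH')$ and each $i\in\{2,3\}$, the graph $\cH_x\cap\cH_{w(yz)}$ contains a detour for $yz$ through $V_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypothesis forces $n\geq4$. Call a pair $yz$ \emph{heavy} if $|N(y,z)|\geq\sqrt n$. For each heavy pair $yz$, choose $w(yz)\in N(y,z)$ uniformly at random. Place each vertex in one of $V_0,V_1,V_2,V_3$ uniformly at random. All these choices are independent.

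Call an edge of $\cH$ a \emph{candidate} if its three pairs are heavy, its three vertices lie in $V_0$, and the hubs of its three pairs lie in $V_1$. At most $\binom n2\sqrt n\leq e(\cH)/2$ edges contain a pair that is not heavy. Consider any other edge. As $\sqrt n\geq 2$, with probability at least $2^{-3}$ none of its three hubs belongs to the edge itself. Given such hubs, the edge is a candidate with probability at least $4^{-6}$. Hence the expected number of candidates is at least $2^{-16}e(\cH)$.

Call $(x,yz,i)$ a \emph{failure} if $yz$ is heavy, $x\in N(y,z)\setminus\{w(yz)\}$, $i\in\{2,3\}$, and $\cH_x\cap\cH_{w(yz)}$ contains no detour for $yz$ through $V_i$. Fix $i$ and two distinct vertices $x,w$. A failure $(x,yz,i)$ with $w(yz)=w$ requires $yz$ to be a heavy edge of the graph $\cH_x\cap\cH_w$ with no detour through $V_i$ in this graph. The event $w(yz)=w$ has probability at most $n^{-1/2}$ and is independent of $V_i$. So by Lemma \ref{lemma:detour}, the expected number of such failures is at most $n^{-1/2}\cdot 4n$. Summing over $i,x,w$, the expected number of all failures is at most
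\[
2n^2\cdot n^{-1/2}\cdot 4n=8n^{5/2}\leq 2^{-17}e(\cH).
\]

Therefore, for some outcome the number of candidates exceeds the number of failures by at least $2^{-17}e(\cH)$. Start with the set of candidates, and discard the edge $xyz$ for each failure $(x,yz,i)$. The remaining edges form $\cH'$. Property (1) is immediate. Property (2) holds because $x\in V_0$ and $w(yz)\in V_1$ are distinct and $(x,yz,i)$ is not a failure.
\end{proof}

\subsection{Topology}

We use the classification of surfaces in its polygon form, see \cite[Chapter 1]{M}.

\begin{theorem}\label{thm:class}
Every closed surface other than the sphere is obtained from a polygon by gluing its sides in pairs according to one of the words
\[
a_1b_1a_1^{-1}b_1^{-1}\cdots a_gb_ga_g^{-1}b_g^{-1}\quad(g\geq1),\qquad a_1a_1\cdots a_ka_k\quad(k\geq1).
\]
In both cases all corners of the polygon become a single point.
\end{theorem}

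\begin{definition}
A \emph{weak triangulation} $\cT$ of a closed surface $\cS$ is a presentation of $\cS$ as finitely many triangles glued along their sides in pairs, such that the three corners of each triangle are distinct points of $\cS$. The images of the corners, sides and triangles are the \emph{vertices}, \emph{arcs} and \emph{faces} of $\cT$. We say that $\cT$ \emph{lies in} a hypergraph $\cH$ if its vertices are identified with distinct vertices of $\cH$ so that the vertex set of each face is an edge of $\cH$.
\end{definition}

The three sides of a face have different pairs of endpoints, so they are different arcs. Thus each arc lies in exactly two faces. Different arcs, or different faces, may have the same vertex set. If this never happens, then $\cT$ is a simplicial complex, that is, a triangulation of $\cS$ in the usual sense.

\begin{claim}\label{claim:book}
Every closed surface has a weak triangulation with vertices $x,y,z_1,\dots,z_m$, for some $m\geq1$, in which the vertex set of each face is one of $xyz_1,\dots,xyz_m$.
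\end{claim}

\begin{proof}
For the sphere, glue two triangles along their boundaries. For any other surface, take the polygon of Theorem \ref{thm:class}, with $2m$ sides, and join its center $x$ to all corners and to the midpoints of all sides. After gluing, the corners become one vertex $y$ and the midpoints become $m$ vertices $z_1,\dots,z_m$. Each of the $4m$ triangles has the center, a corner and a midpoint as its vertices. See Figure \ref{fig}.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}
\begin{scope}
\draw (-1.5,-1.5) rectangle (1.5,1.5);
\draw (-1.5,-1.5)--(1.5,1.5) (-1.5,1.5)--(1.5,-1.5) (-1.5,0)--(1.5,0) (0,-1.5)--(0,1.5);
\node[vertex] at (0,0) {};
\node at (0.5,0.2) {$x$};
\node[vertex,label=left:$y$] at (-1.5,1.5) {};
\node[vertex,label=left:$y$] at (-1.5,-1.5) {};
\node[vertex,label=right:$y$] at (1.5,1.5) {};
\node[vertex,label=right:$y$] at (1.5,-1.5) {};
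\node[vertex,label=above:$z_1$] at (0,1.5) {};
\node[vertex,label=below:$z_1$] at (0,-1.5) {};
\node[vertex,label=left:$z_2$] at (-1.5,0) {};
\node[vertex,label=right:$z_2$] at (1.5,0) {};
\end{scope}
\begin{scope}[xshift=7cm]
\coordinate (y) at (0,1.5);
\coordinate (z) at (0,-1.5);
\coordinate (w) at (0,0);
\coordinate (l) at (-2.8,0);
\coordinate (r) at (2.8,0);
\coordinate (a1) at (-1,0.5);
\coordinate (a2) at (-1,-0.5);
\coordinate (b1) at (0.9,0.6);
\coordinate (b2) at (1.3,0);
\coordinate (b3) at (0.9,-0.6);
\draw (y)--(l)--(z)--(r)--(y)--(z);
\foreach \v in {a1,a2} \draw (l)--(\v)--(w);
\foreach \v in {b1,b2,b3} \draw (r)--(\v)--(w);
\draw[very thick,blue] (y)--(a1)--(a2)--(z);
\draw[very thick,red] (y)--(b1)--(b2)--(b3)--(z);
\foreach \v in {w,a1,a2,b1,b2,b3} \node[vertex] at (\v) {};
\node[vertex,label=above:$y$] at (y) {};
\node[vertex,label=below:$z$] at (z) {};
\node[vertex,label=left:$x_2$] at (l) {};
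\node[vertex,label=right:$x_3$] at (r) {};
\node at (-0.45,0) {$w$};
\node[blue] at (-1.3,0) {$P_2$};
\node[red] at (1.45,0.22) {\small $P_3$};
\end{scope}
\end{tikzpicture}
\caption{Left: a weak triangulation of the torus using only the triples $xyz_1$ and $xyz_2$; opposite sides of the square are glued. Right: the two faces at an arc from $y$ to $z$, after the arc is subdivided by its hub $w$.}
\label{fig}
\end{figure}

Now we show how a hub is used to subdivide an arc.

\begin{lemma}\label{lemma:subdivide}
Let $\cH$ and $\cH'$ be as in Lemma \ref{lemma:hubs}. Let $\cT$ be a weak triangulation of $\cS$ lying in $\cH'$, and let $\alpha$ be an arc of $\cT$. Then we can replace $\alpha$ and its two faces by new vertices, arcs and faces so that
\begin{enumerate}
\item the result is a weak triangulation of $\cS$ lying in $\cH$;
\item every new arc and every new face contains a new vertex, and no two of them have the same vertex set.
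\end{enumerate}
\end{lemma}

\begin{proof}
Let $y,z$ be the endpoints of $\alpha$, and let $x_2,x_3$ be the third vertices of its two faces. We allow $x_2=x_3$. Put $w=w(yz)$, and for $i=2,3$ let $P_i$ be a detour for $yz$ through $V_i$ in $\cH_{x_i}\cap\cH_w$. The vertices of $\cT$ lie in $V_0$, the hub $w$ lies in $V_1$, and the inner vertices of $P_i$ lie in $V_i$. Hence all these vertices are distinct.

Place $w$ at the midpoint of $\alpha$. For $i=2,3$, the $i$-th face becomes a quadrilateral with corners $y,x_i,z,w$. Draw $P_i$ across it from $y$ to $z$, and join each inner vertex of $P_i$ to $x_i$ and to $w$, as in Figure \ref{fig}. This cuts the quadrilateral into the triangles $x_iab$ and $wab$, where $ab\in E(P_i)$. All of them are edges of $\cH$, and so are the vertex sets of the untouched faces. This proves (1).

The new arcs are $wy$, $wz$, the edges of $P_2$ and $P_3$, and the arcs $x_ia$ and $wa$ for the inner vertices $a$ of $P_i$. Every edge of $P_i$ contains an inner vertex of $P_i$, and the two paths have no inner vertex in common. So the lists of new arcs and new faces satisfy (2).
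\end{proof}

\subsection{The extremal number of a surface}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cT_0$ be the weak triangulation of $\cS$ given by Claim \ref{claim:book}, with vertices $x,y,z_1,\dots,z_m$ and arcs $\alpha_1,\dots,\alpha_r$. Put $c=2^{17r+20}m$, and let $\cH$ have $n$ vertices and at least $cn^{5/2}$ edges. Starting from $\cH^r=\cH$, apply Lemma \ref{lemma:hubs} $r$ times to get
\[
\cH^r\supset\cH^{r-1}\supset\dots\supset\cH^0,\qquad \cH^{j-1}=(\cH^j)'.
\]
This is possible because $e(\cH^j)\geq 2^{17j+20}mn^{5/2}$ at each stage. In particular $e(\cH^0)>m\binom n2$, so some pair of vertices is contained in at least $m$ edges of $\cH^0$. Name this pair $xy$, and name $m$ of these edges $xyz_1,\dots,xyz_m$. Then $\cT_0$ lies in $\cH^0$.

For $j=1,\dots,r$, apply Lemma \ref{lemma:subdivide} to $\cT_{j-1}$ and its arc $\alpha_j$, which the earlier steps have not touched. This gives a weak triangulation $\cT_j$ of $\cS$ lying in $\cH^j$.

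No arc or face of $\cT_0$ survives in $\cT_r$. Consider two arcs, or two faces, of $\cT_r$. If they were created in the same step, then their vertex sets differ by Lemma \ref{lemma:subdivide}(2). Otherwise, the later one contains a vertex that was not yet present when the earlier one was created, so their vertex sets differ again. Hence $\cT_r$ is a triangulation of $\cS$, and it lies in $\cH$.
\end{proof}

\section{Concluding remarks}

For a surface of Euler characteristic $\chi<2$, Claim \ref{claim:book} has $m=2-\chi$ and $r=6m$. Thus our constant $c(\cS)$ is exponential in the genus, as is the one in \cite{KPTZ}. We have not tried to optimize it.

It is conjectured that $O(n^{5/2})$ edges force a homeomorphic copy of any fixed two-dimensional complex, see \cite{KLNS}. Keevash, Long, Narayanan and Scott \cite{KLNS} proved this with the exponent $14/5$, and the best exponent known to us is Sankar's $8/3$ \cite{S24}. Our argument does not settle the conjecture. It separates arcs and faces with the same image, but the vertices must be distinct from the start. For a surface this costs nothing, because Theorem \ref{thm:class} provides a cell structure with one vertex and one face. A general complex has no such structure.

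\end{document}
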